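\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,hyperref}
\usepackage[scale=0.7]{geometry}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Helly numbers of subgroups and lattice differences]{Helly numbers of arbitrary subgroups of $\R^d$ and of differences of lattices}
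\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Helly number $h(S)$ of sets $S\subset\R^d$ with algebraic structure. We prove that $h(G)\le\binom{2d-1}{d}+1$ for every additive subgroup $G$ of $\R^d$. This confirms the conjecture of De Loera, La Haye, Oliveros and Rold\'an-Pensado that $h(G)$ is finite. In dimension three we obtain the sharp bound $9$. When $S$ is the complement in $\Z^d$ of $k$ translated sublattices, the same authors showed that $h(S)\le C_k2^d$, with $C_k$ given by a Ramsey number. We prove that the best constant is $C_k=2^k$. We also show that, for fixed $d\ge2$, the largest Helly number of such a set is $\exp\Theta(\sqrt{k\log k})$.
\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem \cite{Helly} says that if finitely many convex sets in $\R^d$ have no common point, then at most $d+1$ of them already have none. Among its many descendants (see the surveys \cite{ADS,BK}) are the theorems in which the common point has to lie in a prescribed set $S\subset\R^d$. The \emph{$S$-Helly number} $h(S)$ is the least $h$ such that every finite family of convex sets with no common point in $S$ has a subfamily of at most $h$ members with no common point in $S$. We put $h(S)=\infty$ if there is no such number.

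Doignon \cite{Doi}, and later Bell \cite{Bell} and Scarf \cite{Scarf}, proved that $h(\Z^d)=2^d$. The formula $h(\Z^a\times\R^b)=2^a(b+1)$ of Hoffman \cite{Hof} and of Averkov and Weismantel \cite{AW} takes care of all closed subgroups of $\R^d$. De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite{DLOR} began the study of two wider classes of sets: subgroups that need not be closed, and lattices from which several sublattices have been removed. Later work treats unions of translates of a lattice \cite{Garber}, product sets \cite{AD}, the prime grid \cite{Dillon}, and quantitative Helly numbers \cite{AGPSW,DLRS}. In this paper we return to the two classes of \cite{DLOR}. Our results are the following.

\subsection*{Bounds for arbitrary subgroups}

It was shown in \cite{DLOR} that $h(G)\le2d$ when the subgroup $G\subset\R^d$ is a module over a dense subgroup of $\R$. For general subgroups it was observed there that $h(G)$ can exceed $2^d$, and conjectured that it is always finite. In Section \ref{sec:groups} we prove the conjecture, with a bound that depends only on the dimension.

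\begin{theorem}\label{thm:groups}
If $G$ is any additive subgroup of $\R^d$, then $h(G)\le\binom{2d-1}{d}+1$.
\end{theorem}

This is sharp for $d=1,2$, and we also find the best bound for $d=3$.

\begin{theorem}\label{thm:dim3}
If $G$ is any additive subgroup of $\R^3$, then $h(G)\le9$. Equality holds for $G=\Z^2\times\Z[\sqrt2]$.
\end{theorem}

The bound in Theorem \ref{thm:groups} is less than $4^d$. It cannot be lowered to $O(2^d)$, because Example \ref{ex:product} gives groups with $h(G)\ge9^{\lfloor(d-1)/3\rfloor}$. We do not determine the best base of the exponential.

\subsection*{Sharp bounds for differences of lattices}

By a \emph{translated sublattice} we mean a coset of a subgroup of $\Z^d$, of any rank. Let $H(d,k)$ be the largest value of $h(S)$, where $S$ is the complement in $\Z^d$ of a union of at most $k$ translated sublattices. The extension of Doignon's theorem in \cite[Theorem 1.4]{DLOR} states that $H(d,k)\le C_k2^d$ with $C_k=R_k-1$, where $R_k$ is the $k$-color Ramsey number of the triangle. De Loera, La Haye, Rolnick and Sober\'on \cite{DLRS} obtained the bound $(2^{k+1}+1)^d$ for the complement of $k$ sublattices. In Section \ref{sec:diff} we improve both bounds and determine the best $C_k$.

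\begin{theorem}\label{thm:const}
For all $d$ and $k$ we have $H(d,k)\le2^{k+d}$. The constant $C_k=2^k$ is best possible for every $k$, since
\[
H(d,k)\ge\bigl(1-k2^{-\lfloor d/k\rfloor}\bigr)2^{k+d}\qquad(1\le k\le d).
\]
Moreover, $H(d,1)=2^{d+1}-2$.
\end{theorem}

The last statement extends the planar bound $6$ of \cite[Theorem 1.2]{DLOR} to all dimensions. Theorem \ref{thm:const} gives the asymptotics of $H(d,k)$ when $k$ is fixed. When $d$ is fixed, the growth in $k$ is neither exponential nor polynomial.

\begin{theorem}\label{thm:growth}
There are absolute constants $c,C>0$ such that, for $d\ge2$ and $k\ge2d$,
\[
c\sqrt{dk\log(k/d)}\le\log H(d,k)\le Cd\sqrt{k\log k}.
\]
In particular, $\log H(d,k)=\Theta(\sqrt{k\log k})$ for every fixed $d\ge2$.
\end{theorem}

\section{Tools for bounding Helly numbers}\label{sec:tools}

Here we collect the known results that we need. As in \cite{DLOR}, an \emph{$S$-vertex-polytope} is a polytope $P$ such that $P\cap S$ is exactly the vertex set of $P$.

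\begin{lemma}[Hoffman \cite{Hof}; see also \cite{Ave}]\label{lem:hof}
For $S\subset\R^d$, the number $h(S)$ is the supremum of $\abs R$ over the finite sets $R\subset S$ such that $\bigcap_{x\in R}\conv(R\setminus\{x\})$ is disjoint from $S$. If $S\subset\Z^d$, it is also the supremum of the number of vertices of an $S$-vertex-polytope.
\end{lemma}

The product of an $S_1$-vertex-polytope and an $S_2$-vertex-polytope is an $(S_1\times S_2)$-vertex-polytope (compare \cite{CDS}). Since a product of two lattice differences is again a lattice difference, this gives
\begin{equation}\label{eq:product}
H(d_1+d_2,k_1+k_2)\ge H(d_1,k_1)\,H(d_2,k_2).
\end{equation}

For a finite nonempty set $W\subset\R^d$, let $\aff_\Z(W)$ be the set of all sums $\sum_{w\in W}n_ww$ with $n_w\in\Z$ and $\sum n_w=1$. The second statement below is Kronecker's theorem.

\begin{lemma}[See {\cite[Chapter VII, \S1]{Bou}}]\label{lem:closed}
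In suitable linear coordinates, a closed subgroup of $\R^d$ has the form $\Z^a\times\R^b\times\{0\}^{d-a-b}$. A point $z$ lies in the closure of $\aff_\Z(W)$ if and only if every affine function that is integer-valued on $W$ takes an integer value at $z$.
\end{lemma}

The next result comes from work on the Erd\H{o}s--Ginzburg--Ziv problem. It refines a bound of Naslund \cite{Nas}.

\begin{lemma}[Zakharov {\cite[Proposition 1.3]{Zak}}]\label{lem:zak}
Let $p$ be a prime and let $v_1,\dots,v_n\in\FF_p^d$, where $n>\binom{2d-1}{d}+1$. Then there are integers $0\le\alpha_i<p$ with $\sum\alpha_i=p$ and $\sum\alpha_iv_i=0$.
\end{lemma}

We will apply it to real points by means of the following theorem.

\begin{lemma}[Cassels \cite{Cas}]\label{lem:cas}
Let $K$ be a finitely generated field of characteristic zero and let $X\subset K\setminus\{0\}$ be finite. For infinitely many primes $p$ there is an embedding of $K$ in $\Q_p$ that sends every element of $X$ to a $p$-adic unit. In particular, every finitely generated subring of $\R$ has a ring homomorphism onto $\FF_p$ for some prime $p$.
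\end{lemma}

\section{Helly numbers for arbitrary subgroups of \texorpdfstring{$\R^d$}{Rd}}\label{sec:groups}

\subsection{Hollow sets}

\begin{definition}
A finite set $Y\subset\R^d$ is \emph{hollow} if $\relint\conv(W)$ is disjoint from $\aff_\Z(W)$ for every $W\subset Y$ with $\abs W\ge2$.
\end{definition}

The hollow subsets of $\Q^d$ are the vertex sets of the hollow polytopes of Zakharov \cite{Zak}, who bounded their size by reduction modulo $p$. The bound persists over $\R$.

\begin{lemma}\label{lem:hollow}
A hollow set $Y\subset\R^d$ has at most $\binom{2d-1}{d}+1$ points.
\end{lemma}

\begin{proof}
For each $W\subset Y$, the integer-valued restrictions to $W$ of affine functions form a subgroup of $\Z^W$. Choose a finite set $B_W$ of affine functions whose restrictions generate it. Let $A$ be the ring generated by $1$, the coefficients of all these functions, and the coordinates of the points of $Y$. Lemma \ref{lem:cas} gives a homomorphism $\rho\colon A\to\FF_p$.

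Suppose that $\abs Y>\binom{2d-1}{d}+1$. By Lemma \ref{lem:zak} there are a set $W\subset Y$ with $\abs W\ge2$ and positive integers $\alpha_w$, $w\in W$, such that $\sum\alpha_w=p$ and $\sum\alpha_w\rho(w)=0$. Put $z=\frac1p\sum\alpha_ww$. For $\ell\in B_W$, the integer $p\,\ell(z)=\sum\alpha_w\ell(w)$ is sent to $0$ by $\rho$, so $\ell(z)\in\Z$. The value of an affine function at $z$ is determined by its values on $W$. Hence $\ell(z)\in\Z$ for every affine $\ell$ that is integer-valued on $W$, and $z$ lies in the closure of $\aff_\Z(W)$ by Lemma \ref{lem:closed}. Since $\relint\conv(W)$ is a neighborhood of $z$ in $\aff(W)$, it meets $\aff_\Z(W)$. Thus $Y$ is not hollow.
\end{proof}

\subsection{From infeasible systems to hollow sets}

Zakharov \cite{Zak} proved Helly and centerpoint theorems in which each face of a rational polytope carries its own lattice. Our situation is similar, except that the faces carry groups that need not be discrete.

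Fix a subgroup $G\subset\R^d$. For $F\subset\R^d$, let $\Gamma(F)$ be the closure of $G\cap\aff(F)$. This set is empty or a coset of a closed subgroup, so it is closed under integer affine combinations. A point $y$ of a polytope $Q$ is \emph{admissible for $Q$} if $y\in\Gamma(F)$ for every face $F$ of $Q$ that contains $y$; we count $Q$ as a face of itself. If $Q'\subset Q$ are polytopes, then a point that is admissible for $Q'$ is admissible for $Q$, because $F\cap Q'$ is a face of $Q'$.

For a set $\cK$ of affine functions, write $Q(\cK)=\{x:\ell(x)\le0\text{ for all }\ell\in\cK\}$.

\begin{prop}\label{prop:main}
Let $\cK\subset\cL$ be finite sets of affine functions on $\R^d$ such that $Q=Q(\cK)$ is bounded and $Q(\cL)\cap G=\emptyset$. Then there are a set $\cM\subset\cL$ and a hollow set $Y$ of points admissible for $Q$ such that $Q(\cK\cup\cM)\cap G=\emptyset$ and $\abs\cM\le\abs Y$.
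\end{prop}

\begin{proof}
Call a face of $Q$ \emph{occupied} if its relative interior meets $G$. If no face is occupied, take $\cM=Y=\emptyset$. Otherwise let $e$ be the largest dimension of an occupied face. We use induction on $e$ and, for given $e$, on the number of occupied faces of dimension $e$.

Fix an occupied face $F$ of dimension $e$ and put $\Gamma=\Gamma(F)$. By Lemma \ref{lem:closed}, the connected components of $\Gamma$ are translates of a linear subspace $U$, and they are open in $\Gamma$. Those that meet $\relint F$ will be called \emph{fibers}. There are finitely many fibers, and $G$ is dense in each of them.

An affine function is \emph{level} if it is constant on the translates of $U$. A \emph{circuit} is an inclusion-minimal nonempty set $I\subset\cL$ such that some combination $g=\sum_{\ell\in I}c_\ell\ell$ with all $c_\ell>0$ is level. If $\abs I=s+1$, then by minimality the linear parts of any $s$ members of $I$ are linearly independent on $U$. In particular, no member of $I$ is level when $s\ge1$.

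A \emph{cut} is a triple $(I,g,\beta)$ with $I$ and $g$ as above and $\beta\ge0$, where we require $\beta>0$ if $\abs I=1$. It \emph{covers} the fibers on which $g\ge\beta$. It is \emph{critical} if $\beta=0$ and $I\cap\cK=\emptyset$.

\medskip
\noindent\emph{Step 1. Every fiber is covered by some cut. A fiber that is covered by no noncritical cut contains a point of $Q(\cL)\cap\relint F$.}

Let $\phi$ be a fiber and let $\cS\subset\cL$ be a set of nonlevel functions. Consider the system
\begin{equation}\label{eq:system}
x\in\phi,\qquad \ell(x)\le0\quad(\ell\in\cL),\qquad \ell(x)<0\quad(\ell\in\cS).
\end{equation}
Suppose that it has no solution. Motzkin's transposition theorem \cite[Chapter 7]{Sch} gives a nonnegative combination of $\cL$ that is constant on $\phi$ and either is positive there, or is zero there and involves a member of $\cS$. This combination is a sum of positive level combinations of circuits, and one of the summands has the same property. Hence $\phi$ is covered by a cut with $\beta>0$ or with $I\cap\cS\ne\emptyset$.

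First let $\cS$ consist of all nonlevel members of $\cL$. The solution set of \eqref{eq:system} is then open in $\phi$ and disjoint from $G$, so it is empty. This proves the first claim. Now let $\cS$ consist of the nonlevel members of $\cK$. If no noncritical cut covers $\phi$, then \eqref{eq:system} has a solution $x$, which lies in $Q\cap\aff(F)=F$. A member of $\cK$ that vanishes at $x$ is level. It therefore vanishes on $\phi$, which meets $\relint F$, and so it vanishes on $F$. Thus $x\in\relint F$.

\medskip
\noindent\emph{Step 2. Choosing the inequalities.}

Choose cuts $(I_j,g_j,\beta_j)$, $1\le j\le m$, that cover all fibers, with as few critical cuts as possible and, subject to this, with $m$ minimal. A fiber is \emph{private} to $j$ if no other cut of the list covers it. Every $j$ has a private fiber. Following the classical argument of Bell \cite{Bell} and Scarf \cite{Scarf}, for $j=1,\dots,m$ in turn we raise $\beta_j$ to the minimum of $g_j$ over the fibers private to $j$. All fibers stay covered, private fibers stay private, and no cut becomes critical. Afterwards each set
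\[
O_j=\{x\in\Gamma\cap\relint F:\ g_j(x)=\beta_j,\ g_i(x)<\beta_i\text{ for all }i\ne j\}
\]
is nonempty. It is open in $\Gamma$ because the functions $g_i$ are level. Define
\[
\Psi_j(x)=(\ell(x))_{\ell\in I_j},\qquad T_j=\{x\in O_j:\Psi_j(x)=0\}.
\]

If the $j$th cut is critical, then $T_j$ contains a point outside $G$. Indeed, some fiber private to $j$ is covered by no noncritical cut at all, since otherwise we could replace the $j$th cut by noncritical ones. By Step 1 this fiber contains a point $x\in Q(\cL)\cap\relint F$. Then $x\notin G$, and $g_j(x)\ge0$ forces $\Psi_j(x)=0$, so $x\in T_j$.

Put $\cK'=\cK\cup I_1\cup\dots\cup I_m$ and $Q'=Q(\cK')$. For $x\in Q'$ and every $j$,
\begin{equation}\label{eq:tight}
g_j(x)\le\beta_j,\quad\text{with equality only if $\beta_j=0$ and $\Psi_j(x)=0$.}
\end{equation}
Let $x\in G\cap Q'$. If $x\in\relint F$, then $x$ lies in a fiber, so \eqref{eq:tight} shows that some nonlevel $\ell\in\cK'$ vanishes at $x$. Thus $x$ lies in the face $F\cap Q'\cap\{\ell=0\}$ of $Q'$, which has dimension less than $e$. Otherwise $x$ lies in the face $E\cap Q'$ for an occupied face $E\ne F$ of $Q$. It follows that $Q'$ has no occupied face of dimension greater than $e$, and has fewer of dimension $e$ than $Q$ does.

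The induction hypothesis for $\cK'$ gives sets $\cM'$ and $Y'$. With $\cM=\cM'\cup\bigcup_j(I_j\setminus\cK)$ we have $Q(\cK\cup\cM)\cap G=\emptyset$.

\medskip
\noindent\emph{Step 3. Choosing the points.}

For each $j$ we choose $Y_j\subset O_j$ with $\abs{Y_j}\ge\abs{I_j\setminus\cK}$. Let $\abs{I_j}=s+1$. The map $\Psi_j$ sends a fiber that meets $O_j$ onto an affine hyperplane of $\R^{s+1}$, and this hyperplane contains the origin if and only if $\beta_j=0$.

If the $j$th cut is noncritical, let $Y_j$ consist of points of $O_j$ whose images under $\Psi_j$ are linearly independent. We take $s+1$ points if $\beta_j>0$, and $s$ points if $\beta_j=0$. In the latter case $I_j$ meets $\cK$, so this is enough.

If the $j$th cut is critical, fix $x_0\in T_j\setminus G$. Take $u_1,\dots,u_s\in U$ such that the vectors $\Psi_j(x_0+u_i)$ are linearly independent, and write $u=u_s$ and $y=x_0+u$. Let $Y_j=\{x_0+u_1,\dots,x_0+u_s,y^*\}$, where $y^*$ is defined as follows.
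\begin{enumerate}
\item[(a)] If $T_j$ contains a point $x_1\ne x_0$, then $y^*=x_1+u$.
\item[(b)] If $T_j=\{x_0\}$, let $\Gamma_j=\Gamma(\aff(F)\cap\{\Psi_j=0\})$. Then $x_0\notin\Gamma_j$, because points of $G\cap\aff(F)\cap\{\Psi_j=0\}$ close to $x_0$ would belong to $T_j$. Consider the integers $t$ for which $tx_0$ is an integer combination of points of $\Gamma_j$ with coefficient sum $t$. They form a subgroup of $\Z$ that does not contain $1$, so they are all divisible by some integer $r\ge2$. Put $y^*=x_0+(1-r)u$.
\end{enumerate}
The number $r$ does not depend on the $u_i$, and we take the $u_i$ so short that $Y_j\subset O_j$.

The sets $O_j$ are pairwise disjoint. Since $\Psi_j$ has no zero on $Y_j$, \eqref{eq:tight} shows that $Y_j$ is disjoint from $Q'$. Hence $Y=Y'\cup Y_1\cup\dots\cup Y_m$ has at least $\abs\cM$ points. All of them are admissible for $Q$, and $g_j\le\beta_j$ on $Y$ for every $j$.

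\medskip
\noindent\emph{Step 4. The set $Y$ is hollow.}

Suppose that $W\subset Y$, $\abs W\ge2$, and
\begin{equation}\label{eq:z}
z=\sum_{w\in W}\lambda_ww=\sum_{w\in W}n_ww,\qquad \lambda_w>0,\quad n_w\in\Z,\quad\sum\lambda_w=\sum n_w=1.
\end{equation}
As $Y'$ is hollow, $W$ meets some $Y_i$, and so it meets $\relint F$. Let $E\supset F$ be the smallest face of $Q$ containing $W$. Then $z\in\relint E$, and $z\in\Gamma(E)$ by admissibility. So $E$ is occupied, and the maximality of $e$ gives $E=F$.

Thus $z$ lies in a fiber, and $g_j(z)\ge\beta_j$ for some $j$. Since $z$ is a positive convex combination of $W$, we have $g_j=\beta_j$ on $W$. By \eqref{eq:tight} and the definition of the sets $O_i$,
\begin{equation}\label{eq:W}
W\subset Y_j\cup\{w\in Y':\Psi_j(w)=0\},\qquad\text{and $W\subset Y_j$ if $\beta_j>0$.}
\end{equation}
Applying $\Psi_j$ to \eqref{eq:z} gives $\sum_{w\in W\cap Y_j}(\lambda_w-n_w)\Psi_j(w)=0$. This sum is nonempty, and no coefficient vanishes because $0<\lambda_w<1$. By the choice of $Y_j$, the $j$th cut is critical and $W\cap Y_j=\{y,y^*\}$.

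In case (a) we have $\Psi_j(y^*)=\Psi_j(y)$, so $\lambda_y+\lambda_{y^*}$ is an integer and $W=\{y,y^*\}$. But no integer affine combination of two distinct points lies strictly between them.

In case (b) we have $\Psi_j(y^*)=(1-r)\Psi_j(y)$, so
\[
\theta:=\lambda_y+(1-r)\lambda_{y^*}=n_y+(1-r)n_{y^*}.
\]
Replacing both $y$ and $y^*$ by $x_0$ in either sum of \eqref{eq:z} gives the point $z-\theta u\in\Gamma$. The first sum shows that this point belongs to $T_j$, so it equals $x_0$. The second sum now gives
\[
(1-n_y-n_{y^*})\,x_0=\sum_{w\in W\cap Y'}n_ww.
\]
The points of $W\cap Y'$ are admissible for $Q'$ and lie in its face $F\cap Q'\cap\{\Psi_j=0\}$, so they belong to $\Gamma_j$. Therefore $r$ divides $1-n_y-n_{y^*}$, that is, $\theta\equiv1\pmod r$. This is impossible, since $1-r<\theta<1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:groups}]
Let $R\subset G$ be as in Lemma \ref{lem:hof}, with $\abs R\ge2$. Choose finite sets $\cK$ and $\cL_x$, $x\in R$, with $Q(\cK)=\conv(R)$ and $Q(\cL_x)=\conv(R\setminus\{x\})$, and let $\cL$ be the union of all of them. Then $Q(\cL)\cap G=\emptyset$, and Proposition \ref{prop:main} gives $\cM$ and $Y$. At every point of $R$ some member of $\cM$ is positive, while each member of $\cL$ is positive at no more than one point of $R$. Hence $\abs R\le\abs\cM\le\abs Y$, and Lemma \ref{lem:hollow} completes the proof.
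\end{proof}

\subsection{Dimension three and lower bounds}

We begin with a variant of \cite[Example 4.2]{DLOR}.

\begin{example}\label{ex:nine}
Let $G=\Z^2\times\Z[\sqrt2]$. Put $t_1=x_1$, $t_2=x_2$, $t_3=2-x_1-x_2$ and $f=x_3-(x_1+\sqrt2x_2)/2$, and consider the nine inequalities
\[
f\le t_i,\qquad -f\le t_i,\qquad t_i\le1\qquad(i=1,2,3).
\]
At a solution in $G$, one of the $t_i$ is $0$ and the other two are $1$. Then $f=0$, so $2x_3\in\{1,\sqrt2,1+\sqrt2\}$, which is impossible. If we omit $t_i\le1$, then one of $(2,0,1)$, $(0,2,\sqrt2)$, $(0,0,0)$ is a solution. If we omit $\pm f\le t_i$, then the density of $\Z[\sqrt2]$ gives a solution in $G$ with $t_i=0$ and $0<\pm f<1$. Thus $h(G)\ge9$.
\end{example}

\begin{proof}[\bf Proof of Theorem \ref{thm:dim3}]
By Example \ref{ex:nine}, only the upper bound remains. Suppose that $h(G)\ge10$. Then $G$ is not discrete, by Doignon's theorem. The proof of Theorem \ref{thm:groups} produces a hollow set $Y\subset\overline G\cap Q$ with $\abs Y\ge10$. By Lemma \ref{lem:hollow}, each plane contains at most four points of $Y$. In particular, $\conv(Y)$ is three-dimensional.

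We claim that the interior of $\conv(Y)$ contains no point $z\in\overline G$. Otherwise $Q$ itself is occupied, so $F=Q$ in the proof of Proposition \ref{prop:main}, and $z$ lies in a fiber. The argument for \eqref{eq:W} then applies to $W=Y$. It shows that $Y$ consists of some $Y_j$, which has at most four points, and of points in one plane. This gives $\abs Y\le8$, a contradiction.

We may therefore assume that $\overline G=\Z^a\times\R^{3-a}$ with $a\in\{1,2\}$. The projection of $\conv(Y)$ to $\R^a$ is a lattice segment or polygon without interior lattice points. Such a set has lattice width one or is unimodularly equivalent to the triangle with vertices $(0,0)$, $(2,0)$, $(0,2)$; see \cite{Rab}. In the first case $Y$ lies in two planes, and $\abs Y\le8$. In the second case $Y$ lies in the three planes over the sides of the triangle. Over each vertex there is a point of $Y$, which belongs to two of these planes. Hence $\abs Y\le3\cdot4-3=9$. Both cases are contradictory.
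\end{proof}

The next example is built from a nine-point hollow set in $\Z^3$. Such sets are known from the Erd\H{o}s--Ginzburg--Ziv problem \cite{Els,Zak}.

\begin{example}\label{ex:product}
Let $a_1,a_2,a_3$ be the points $0,2e_1,2e_2$ of $\R^3$, and let $b_1,b_2,b_3$ be the midpoints of the sides of their triangle. Take $\theta_1,\theta_2,\theta_3\in\R$ linearly independent over $\Q$. Let $P\subset\R^4$ be the convex hull of the nine points
\[
(a_i,0),\qquad(b_i+e_3,\theta_i),\qquad(b_i-e_3,-\theta_i)\qquad(i=1,2,3),
\]
and let $G_0$ be the group they generate. These points project to the nine vertices of a polytope in $\R^3$. The only other points of $P\cap(\Z^3\times\R)$ are the three points $(b_i,0)$. They are not in $G_0$, because every element of $G_0$ with last coordinate zero lies in $2\Z^3\times\{0\}$.

Now place $n$ copies of this construction in $\R^{3n+1}$, using disjoint blocks of three coordinates, a common last coordinate, and $3n$ numbers $\theta$ that are linearly independent over $\Q$. Let $G$ be the sum of the $n$ groups. If a sum of points, one from each copy of $P$, belongs to $G$, then every summand is one of the twelve points above. By the independence of the numbers $\theta$, it also belongs to its own copy of $G_0$. So the Minkowski sum of the copies of $P$ is a $G$-vertex-polytope with $9^n$ vertices, and $h(G)\ge9^n$ by Lemma \ref{lem:hof}.
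\end{example}

\section{Helly numbers for differences of lattices}\label{sec:diff}

Throughout this section $S=\Z^d\setminus(L_1\cup\dots\cup L_k)$, where the $L_i$ are translated sublattices.

\subsection{A fixed number of sublattices}

We keep the midpoint coloring of \cite{DLOR}. The gain comes from excluding all monochromatic odd cycles rather than only triangles.

\begin{proof}[\bf Proof of Theorem \ref{thm:const}]
Let $P$ be an $S$-vertex-polytope, and let $V$ be the set of its vertices in one residue class modulo $2\Z^d$. Define the $i$th graph on $V$ by joining two distinct points if their midpoint lies in $L_i$. Every pair is joined in at least one of these $k$ graphs. If the $i$th graph had an odd cycle $v_1,\dots,v_{2r+1}$ with consecutive midpoints $m_1,\dots,m_{2r+1}$, then
\[
v_1=m_1-m_2+\dots+m_{2r+1}\in L_i,
\]
contrary to $v_1\in S$. So each graph has a proper coloring with two colors. Together these colorings give an injective map $V\to\{0,1\}^k$. Hence $P$ has at most $2^{k+d}$ vertices, and Lemma \ref{lem:hof} gives the upper bound.

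Let $k=1$. If $P$ misses $L_1$, then it has at most one vertex in each class modulo $2\Z^d$, and $2^d\le2^{d+1}-2$. Otherwise take $w\in P\cap L_1$. No vertex $v$ lies in the class of $w$, since the midpoint $m$ of $v$ and $w$ would lie in $L_1$, and so would $v=2m-w$. Thus $P$ has at most $2(2^d-1)$ vertices.

For the lower bounds we use the polytope that is extremal in the quantitative Doignon theorem with one lattice point \cite{ABDL}. Let $V_d=(\{0,1\}^d\cup\{0,-1\}^d)\setminus\{0\}$. The inequalities $\abs{x_i}\le1$ and $\abs{x_i-x_j}\le1$ hold on $\conv(V_d)$, so the origin is its only lattice point outside $V_d$. The indicator vector of a nonempty set $A$ is the unique maximizer on $V_d$ of $d\sum_{i\in A}x_i-\sum_{i\notin A}x_i$. By symmetry, all points of $V_d$ are vertices. Therefore $h(\Z^d\setminus2\Z^d)\ge2^{d+1}-2$.

Finally, write $d=d_1+\dots+d_k$ with all $d_i\ge\lfloor d/k\rfloor$. By \eqref{eq:product},
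\[
H(d,k)\ge\prod_{i=1}^k(2^{d_i+1}-2)\ge\bigl(1-k2^{-\lfloor d/k\rfloor}\bigr)2^{k+d}.\qedhere
\]
\end{proof}

\subsection{A fixed dimension}

For the upper bound in Theorem \ref{thm:growth} we look for a point of $S$ on a long lattice segment between two vertices, as in \cite{DLRS}. The $L_i$ meet such a segment in arithmetic progressions. In general $k$ progressions can cover $2^k-1$ consecutive integers without covering $\Z$ (see \cite{CV}), but this requires small primes. Our first lemma lets us choose a segment on which the small primes have little effect.

\begin{lemma}\label{lem:color}
Let $p$ be a prime and $n$ a positive integer. Let $a_1,\dots,a_k\in\Z^d$, and let $M_1,\dots,M_k$ be subgroups of $\Z^d$ whose indices are powers of $p$. Then $\Z^d$ has a coloring with at most $((k+1)n)^d$ colors such that $u-v\in M_i$ whenever $u$ and $v$ have the same color and $n(v-a_i)\in M_i$.
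\end{lemma}

\begin{proof}
Put $M_i'=\{x\in\Z^d:nx\in M_i\}$. For $v\in\Z^d$, let $I(v)=\{i:v\in a_i+M_i'\}$ and $M(v)=\bigcap_{i\in I(v)}M_i'$, an empty intersection being $\Z^d$. Color $v$ by the coset $v+nM(v)$. This coloring has the required property, and it remains to count the colors.

Take a minimal $J\subset I(v)$ with $\bigcap_{i\in J}M_i'=M(v)$. For $j\in J$, the $p$-group $\bigl(\bigcap_{i\in J\setminus\{j\}}M_i'\bigr)/M(v)$ is nontrivial, so it has an element $x_j$ of order $p$. Reducing a relation $\sum c_ix_i=0$ modulo $M_j'$ shows that $p$ divides $c_j$. Thus $(\Z/p\Z)^{\abs J}$ is a subgroup of a quotient of $\Z^d$, and $\abs J\le d$. There are at most $(k+1)^d$ such sets $J$. Each determines $v+M(v)=\bigcap_{i\in J}(a_i+M_i')$, which splits into $n^d$ cosets of $nM(v)$.
\end{proof}

The large primes are handled by Brun's pure sieve.

\begin{lemma}\label{lem:sieve}
There is an absolute constant $C_0\ge1$ with the following property. Let $2\le z\le k$. Consider at most $k$ residue classes $A_i\subset\Z$, none containing $0$, where the modulus of $A_i$ is a power of a prime $p_i$. Suppose that this modulus exceeds $2k$ whenever $p_i\le z$. Then some positive integer $t\le k^{C_0k/z}$ lies in none of the $A_i$.
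\end{lemma}

\begin{proof}
For a prime $p$, let $k_p$ be the number of indices $i$ with $p_i=p$. Let $\delta_p(j)$ be the sum, over these $i$, of the densities of the sets $\{t:p^jt\in A_i\}$. If $A_i$ has modulus $p^a$, this set is empty for $j\ge a$, and it is empty or a class modulo $p^{a-j}$ for $j<a$. Therefore
\[
\delta_p(j)\le\frac{k_p}p\qquad\text{and}\qquad\sum_{j\ge0}\delta_p(j)\le\frac{k_p}{p-1}.
\]
Let $j_p$ be the least $j\ge0$ with $\delta_p(j)\le1/2$. Then $j_p\le2k_p/(p-1)$, and $j_p=0$ for $p\le z$. Since $\log x/(x-1)$ is decreasing, $D=\prod_pp^{j_p}$ satisfies
\[
\log D\le\frac{2k\log z}{z-1}\le\frac{4k}z\log k.
\]

Each set $B_i=\{t:Dt\in A_i\}$ is empty or a class modulo a power of $p_i$. After discarding redundant sets, we may assume that those belonging to the same prime $p$ are disjoint. Their total density $\varepsilon_p$ is at most $\delta_p(j_p)\le1/2$, and
\[
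\sum_p\varepsilon_p\le\frac12+\frac kz\le\mu:=\frac{2k}z.
\]
Let $\sigma_j$ be the $j$th elementary symmetric polynomial in the $\varepsilon_p$. By the Chinese remainder theorem, $\sigma_j$ is the sum of the densities of the $j$-fold intersections of the $B_i$, and each intersection is empty or a residue class. Let $m$ be the least even integer with $m\ge12\mu$. By the Bonferroni inequalities, the number of integers in $\{1,\dots,N\}$ outside all the $B_i$ is at least
\[
N\sum_{j<m}(-1)^j\sigma_j-(k+1)^m\ge N\Bigl(\prod_p(1-\varepsilon_p)-\sigma_m\Bigr)-(k+1)^m.
\]
The product is at least $4^{-\mu}$, because $1-x\ge4^{-x}$ on $[0,1/2]$. Also $\sigma_m\le\mu^m/m!\le4^{-m}\le\frac124^{-\mu}$. So the count is positive once $N>2\cdot4^\mu(k+1)^m$. Multiplying an integer so obtained by $D$ gives the required $t\le k^{O(k/z)}$.
\end{proof}

For the lower bound we show that $O(p)$ lines suffice to isolate a large part of a parabola modulo $p$.

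\begin{lemma}\label{lem:parabola}
There is a number $p_0$ such that, for every prime $p\ge p_0$, one can remove at most $7p$ lines from $\FF_p^2$ so that at least $p^{3/5}$ points remain, all of them on the parabola $y=x^2$.
\end{lemma}

\begin{proof}
Mark each point of the parabola independently with probability $p^{-1/3}$. Remove every line with slope in $\{0,1,\dots,6\}$ that contains no marked point. All marked points remain. The seven lines with these slopes through a point off the parabola meet the parabola in disjoint sets of size at most two. Such a point therefore remains with probability at most $(2p^{-1/3})^7$, and the probability that any of them remains is at most $128p^{-1/3}$. With probability tending to one, at least $p^{3/5}$ points are marked.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:growth}]
We start with the upper bound. Put $z=\sqrt{k\log k}$, so that $2\le z\le k$. Let $V$ be the vertex set of an $S$-vertex-polytope, and write $L_i=a_i+\Lambda_i$. Every subgroup of $\Z^d$ is an intersection of subgroups of finite index. We may therefore enlarge each $\Lambda_i$ to have finite index while keeping $L_i$ disjoint from $V$. Let $\Lambda_{i,p}$ be the smallest subgroup containing $\Lambda_i$ whose index is a power of $p$. Then $\Lambda_i=\bigcap_p\Lambda_{i,p}$.

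For each prime $p\le z$, apply Lemma \ref{lem:color} with $M_i=\Lambda_{i,p}$ and with $n=n_p$, the largest power of $p$ not exceeding $2k$. Choose a prime $q$ with $k^{C_0k/z}<q\le2k^{C_0k/z}$; note that $q>z$. Writing $\pi(z)$ for the number of primes up to $z$, we claim that
\begin{equation}\label{eq:count}
\abs V\le q^d\bigl(2k(k+1)\bigr)^{d\pi(z)}.
\end{equation}
Otherwise there are distinct $u,v\in V$ that agree in all these colorings and satisfy $u=v+qw$ with $w\in\Z^d$. For each $i$, choose a prime $p_i$ with $v-a_i\notin\Lambda_{i,p_i}$, and let
\[
A_i=\{t\in\Z:v+tw-a_i\in\Lambda_{i,p_i}\}.
\]
Then $0\notin A_i$. If $A_i$ is nonempty, it is a residue class whose modulus is the order of $w$ in $\Z^d/\Lambda_{i,p_i}$, a power of $p_i$.

Suppose that $A_i\ne\emptyset$, that $p=p_i\le z$, and that this order is at most $2k$. Then $n_pw\in\Lambda_{i,p}$, so $n_p(v-a_i)\in\Lambda_{i,p}$. The coloring gives $qw=u-v\in\Lambda_{i,p}$. Hence $w\in\Lambda_{i,p}$ and $A_i=\Z$, which is false. So Lemma \ref{lem:sieve} applies to the nonempty $A_i$, and gives $0<t<q$ with $v+tw\in S$. This point lies strictly between two vertices, a contradiction. Thus \eqref{eq:count} holds, and since $\pi(z)=O(z/\log z)$,
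\[
\log\abs V=O\Bigl(\frac{dk\log k}z+\frac{dz\log k}{\log z}\Bigr)=O\bigl(d\sqrt{k\log k}\bigr).
\]

For the lower bound, first let $d=2$, let $k$ be large, and put $z=\frac14\sqrt{k\log k}$. For each prime $p$ with $p_0\le p\le z$, remove from $\Z^2$ the preimages of the lines in Lemma \ref{lem:parabola}. These are translated sublattices. Let $S$ be the remaining set and let $N$ be the product of the primes used. By the prime number theorem, we have removed at most $7z\pi(z)\le k$ translated sublattices, and $\log N\sim z$.

Every $(x,y)\in S$ satisfies $y\equiv x^2\pmod N$. By the Chinese remainder theorem, the integers $x$ with $(x,x^2)\in S$ form a periodic set of density at least $N^{-2/5}$. So some block $\{a,\dots,b\}$ of $\lfloor\sqrt N\rfloor$ consecutive integers contains at least $\frac12N^{1/10}$ of them. Let $P$ be the convex hull of all points $(x,x^2)\in S$ with $a\le x\le b$. On $P$ we have
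\[
0\le y-x^2\le(x-a)(b-x)<N.
\]
Every point of $P\cap S$ therefore lies on the real parabola $y=x^2$, and $P$ is an $S$-vertex-polytope with at least $\frac12N^{1/10}$ vertices. As $H(2,k)\ge4$ for every $k$, there is $c_0>0$ such that $\log H(2,k)\ge c_0\sqrt{k\log k}$ for all $k\ge2$.

In general, \eqref{eq:product} gives
\[
\log H(d,k)\ge\lfloor d/2\rfloor\log H\bigl(2,\lfloor2k/d\rfloor\bigr)\ge\frac{c_0}3\sqrt{dk\log(k/d)}.\qedhere
\]
\end{proof}

The two bounds of Theorem \ref{thm:growth} do not match when $d$ and $k$ grow together. We leave this case open.

\begin{question}
Is $\log H(d,k)=O\bigl(\sqrt{dk\log(k/d)}\bigr)$ uniformly for $k\ge2d$?
\end{question}

\end{document}
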